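\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\ngl}{O(n^{-\infty})}
\newcommand{\enpf}{\hfill$\square$\par\medskip}

\begin{document}
\title{Heavy tails and the Tracy--Widom law in thin rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study last-passage percolation in an $n\times n^a$ rectangle, with
i.i.d.\ weights having a finite moment of order $p\in(2,3]$. We prove that
the passage time has GUE Tracy--Widom fluctuations whenever
$a<3(p-2)/(p+4)$. The range previously known was $a<3(p-2)/(7p)$. In
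particular three moments are enough for all $a<3/7$, where the earlier
results needed moments of every order. The new exponent is optimal for each
$p\in(2,3)$: for weights with tail index $\alpha\in(2,3)$, the normalised
passage time tends to infinity as soon as $a>3(\alpha-2)/(\alpha+4)$.
\end{abstract}

\section{Introduction}
The passage time in planar last-passage percolation is expected to have
Tracy--Widom fluctuations for a wide class of weight distributions. This is
a theorem for exponential and geometric weights \cite{Joh}. For general
weights, the setting in which it has been proved is that of a
\textit{thin rectangle}, with $n$ columns and $k=\lfloor n^a\rfloor$ rows.
This setting also describes $n$ customers passing through $k$ queues in
series \cite{GW}.

Bodineau and Martin \cite{BM} obtained the Tracy--Widom limit for weights
with a finite $p$th moment, provided that
\begin{equation}\label{BMrange}
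a<\frac{3(p-2)}{7p}.
\end{equation}
Baik and Suidan \cite{BS} independently obtained the range $a<3/14$ for
$p=4$, and Suidan \cite{Sui} obtained $a<1/7$ for $p=3$ from Chatterjee's
form of the Lindeberg principle \cite{Cha}. As far as we know,
(\ref{BMrange}) has not been improved since, and it has not been known how
many moments are really needed. The corresponding question for the largest
eigenvalue of a Wigner matrix is settled \cite{ABP,LY}.

Some condition is certainly necessary. Hambly and Martin \cite{HM} showed
that for tail index $\alpha<2$ the passage time across a square is governed
by the few largest weights. The exact condition for linear growth has
recently been found \cite{BSV}, following \cite{GGN}. For fluctuations in a
square, the large weights are predicted to matter up to $\alpha=5$
\cite{BBP}; see \cite{DZ} for related results on polymers at high
temperature.

In this paper we find the optimal replacement for (\ref{BMrange}) when
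$2<p<3$, and we reach $a<3/7$ with $p=3$. Following
\cite{HM}, we set the largest weights apart. There the rest are
controlled by multiplying each size of weight by the number of such weights
within reach of a path, and then summing over sizes. Our estimates have a similar
form at the level of fluctuations. A weight of size $x$ is within
reach if it lies on a path whose weight is within $x$ of the maximum. We
show that, apart from terms which depend only on the mean and variance,
about $x^2$ sites in each row matter. Thus weights of size $x$ cost about
$|x|^3$ per row, multiplied by their frequency. For $\alpha<3$ the sum over
sizes is dominated by the largest weights, and these fix the threshold.

To make this rigorous we replace the rows by Brownian motions one at a time,
starting from the bottom. The rows already replaced supply the Brownian
Gibbs property \cite{CH}, and this is enough to count the near-optimal paths.
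The use of that property to study near-maximisers is familiar from work on
the Airy process \cite{CHH,DV}. The device of bounding a comparison error by
a small multiple of the quantity being compared comes from random matrix
theory; see for example \cite{KY}.

Section \ref{main} defines the models and states the results. In Section
\ref{conv} we deduce the limit theorem from two propositions about bounded
weights, which are proved in Section \ref{comp}. Optimality is proved in
Section \ref{above}, and Section \ref{rest} lists the cases left open.

\section{Main results}\label{main}
\subsection{The discrete problem}
Let $\om(i,j)$, $i,j\geq1$, be i.i.d.\ copies of a random variable $\om$
with mean $0$ and variance $1$. We call $i$ the column and $j$ the row. Put
\[
T(n,k)=\max_\pi\sum_{v\in\pi}\om(v),
\]
where $\pi$ runs over up-right lattice paths from $(1,1)$ to $(n,k)$. Every
such path has $n+k-1$ sites, so other means and variances reduce to this
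case. Throughout we write
\[
\sigma=n^{1/2}k^{-1/6},\qquad N=n/k,\qquad \lambda=N^{-1/2}.
\]
Thus $\sigma=N^{1/2}k^{1/3}$, $n=\sigma^2k^{1/3}$ and
$2\sqrt{nk}=2\sigma k^{2/3}=\lambda n+k/\lambda$.

\subsection{The Brownian model}
Let $B_1,B_2,\dots$ be independent standard Brownian motions, and define
\[
G_m(t)=\sup_{0=t_0\leq t_1\leq\dots\leq t_m=t}\ \sum_{j=1}^m
\big(B_j(t_j)-B_j(t_{j-1})\big).
\]
We use three known facts about this model.
\begin{itemize}
\item[(G1)] $G_m(t)/\sqrt t$ is distributed as the largest eigenvalue of an
$m\times m$ GUE matrix \cite{Bar,GTW}. Hence $(G_k(n)-2\sqrt{nk})/\sigma$
converges to the GUE Tracy--Widom law $F_2$ as $k\to\infty$ \cite{TW}.
\item[(G2)] There are $C,c>0$ such that for all $m\geq1$ and $t,K>0$,
\[
\PP\big(|G_m(t)-2\sqrt{mt}|>Kt^{1/2}m^{-1/6}\big)\leq Ce^{-cK^{3/2}}.
\]
For $K\leq2m^{2/3}$ this is \cite[Theorem 1]{LR}, and for larger $K$ it
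follows from Gaussian concentration.
\item[(G3)] As a process, $G_m$ is distributed as the top path of $m$
non-colliding Brownian motions started from $0$ \cite{OY}. Given the other
paths, and the top path outside an interval $(s,t)$ with $s>0$, the top path
on $[s,t]$ is a Brownian bridge conditioned to stay above the second path
(with no conditioning if $m=1$). It stochastically dominates the
unconditioned bridge with the same endpoints \cite[Section 2]{CH}.
\end{itemize}

\subsection{Convergence results}
Define
\[
a_c(p)=\frac{3(p-2)}{p+4}.
\]

\begin{theorem}\label{thm1}
Let $2<p\leq3$ and $\EE|\om|^p<\infty$. If $k=\lfloor n^a\rfloor$ with
$0<a<a_c(p)$, then
\[
\frac{T(n,k)-2\sqrt{nk}}{n^{1/2}k^{-1/6}}\to F_2
\quad\text{in distribution as }n\to\infty.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $2<\alpha<3$. Suppose that $\EE|\om|^p<\infty$ for all $p<\alpha$, and
that $\PP(\om>t)=t^{-\alpha+o(1)}$ as $t\to\infty$. If $k=\lfloor
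n^a\rfloor$ with $a_c(\alpha)<a<1$, then
\[
\frac{T(n,k)-2\sqrt{nk}}{n^{1/2}k^{-1/6}}\to+\infty
\quad\text{in probability as }n\to\infty.
\]
\end{theorem}

For weights as in Theorem \ref{thm2}, the Tracy--Widom limit therefore holds
for $a<a_c(\alpha)$ and fails for $a>a_c(\alpha)$. Taking $\alpha$ just above
$p$ shows that $a_c(p)$ cannot be increased in Theorem \ref{thm1} for any
$p\in(2,3)$. For $p\geq3$ we obtain all $a<3/7$, which is more than
(\ref{BMrange}) gives for any finite $p$.

The threshold has a simple meaning. The optimal path explores about
$\sigma^2$ sites in each row, so it can reach about $k\sigma^{2-\alpha}$
weights of size $\sigma$. For $k=n^{a+o(1)}$,
\begin{equation}\label{expo}
k\sigma^{2-\alpha}=n^{(\alpha+4)(a-a_c(\alpha))/6+o(1)}.
\end{equation}
This is the heuristic of \cite{BBP} applied to a thin rectangle, and indeed
$a_c(5)=1$.

\section{Convergence of the passage time}\label{conv}
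We first state two results for bounded weights, whose law $\mu$ may depend
on $n$. Fix $a_0>0$, $\delta\in(0,a_0/10]$ and a non-degenerate law $\nu$ of
compact support. Put
\[
\tau=\sigma n^{-\delta},\qquad\Delta=\sigma n^{\delta}.
\]
\begin{itemize}
\item[\textbf{(B)}] We have $n^{a_0}\leq k\leq n$. The law $\mu$ has mean $0$
and variance $1$, is supported in $[-\tau,\tau]$, and satisfies
\[
k\int|x|^3\mu(dx)\leq\tau n^{-2\delta}.
\]
Moreover $\mu=\frac12\mu_0+\frac12\mu_1$ for probability laws $\mu_0,\mu_1$,
where $\mu_0$ is the image of $\nu$ under a map $x\mapsto(x-c_1)/c_2$ with
$|c_1|\leq1$ and $c_2\in[\frac12,2]$.
\end{itemize}
We write $\ngl$ for a quantity which is $O(n^{-D})$ for every $D$. An event
holds \textit{with overwhelming probability} (w.o.p.) if its complement has
probability $\ngl$. Under (B), such bounds and the constants $C,c$ depend
only on $a_0,\delta,\nu$. We always take $n$ large.

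A \textit{logistic function with centre} $t_0$ is one of the two functions
$\psi(t)=(1+e^{\pm(t-t_0)/\tau})^{-1}$.

\begin{proposition}\label{upper}
Assume (B). For all $n'\leq n$, $k'\leq k$ and $z\in[\frac12,2]$,
\[
\PP\Big(T(n',k')>z\lambda n'+\frac{k'}{z\lambda}+\Delta\Big)=\ngl.
\]
\end{proposition}

\begin{proposition}\label{compare}
Assume (B). For every logistic $\psi$ with centre $t_0\geq2\sqrt{nk}-\Delta$,
\[
\big|\EE\psi(T(n,k))-\EE\psi(G_k(n))\big|\leq n^{-\delta}\,\EE\psi(G_k(n))+\ngl.
\]
\end{proposition}

Since $\tau=o(\sigma)$, Proposition \ref{compare} and (G1) give the
Tracy--Widom limit under (B). Taking $\psi$ decreasing, with
$t_0=2\sqrt{nk}-\Delta$, and using (G2), we also get
\begin{equation}\label{lower}
T(n,k)\geq2\sqrt{nk}-\Delta\quad\text{w.o.p., under (B).}
\end{equation}

\subsection{Separating the large weights}\label{sep}
Suppose $\EE|\om|^p<\infty$ with $2<p\leq3$, and let $M=M_n\to\infty$. Let
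$\om'(v)$ be i.i.d.\ with the law of $\om$ given $|\om|\leq M$.
Independently, place each site in a set $\cL$ with probability
$\PP(|\om|>M)$, and give the sites of $\cL$ independent weights with the law
of $\om$ given $|\om|>M$. Off $\cL$ put $\om(v)=\om'(v)$. This constructs
the original weights. The variables
\[
\xi(v)=(|\om(v)|+M)\,I(v\in\cL)
\]
are independent of $\om'$, and
\begin{equation}\label{xi}
|\om(v)-\om'(v)|\leq\xi(v),\qquad\EE\xi(v)\leq CM^{1-p},\qquad
\PP(v\in\cL)\leq CM^{-p}.
\end{equation}
Write $T'$ for passage times with the weights $\om'$.

The mean of $\om'$ is $O(M^{1-p})$, its variance is $1+O(M^{2-p})$, and
$\EE|\om'|^3\leq CM^{3-p}$. Let $\nu$ be the law of $\om$ given $|\om|\leq
A_0$, for a large constant $A_0$. When $n^{a_0}\leq k\leq n$, the
standardised version of $\om'$ satisfies (B) provided that
\begin{equation}\label{okB}
M\leq\tau/3\qquad\text{and}\qquad kM^{3-p}=o(\tau n^{-2\delta}).
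\end{equation}
Standardising changes all passage times by an affine map. Its effect on the
bounds in Proposition \ref{upper} and (\ref{lower}), and on the centring
$2\sqrt{nk}$, is at most
\begin{equation}\label{stand}
C\big(\sqrt{nk}\,M^{2-p}+nM^{1-p}\big).
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}:}
By (\ref{expo}) there is $\eta>0$ with $k\sigma^{2-p}\leq n^{-\eta}$. Take
$a_0=a/2$, $\delta=\min(\eta,a_0)/10$ and $M=\tau/3$. Then
\begin{equation}\label{small}
kM^{2-p}\leq Cn^{-\eta+\delta}.
\end{equation}
So (\ref{okB}) holds and (\ref{stand}) is $o(\sigma)$. Hence
$(T'(n,k)-2\sqrt{nk})/\sigma\to F_2$, and it remains to show that
$T(n,k)-T'(n,k)=o(\sigma)$ in probability.

Let $\pi'$ be an optimal path for $\om'$, chosen as a function of $\om'$.
Then $T(n,k)\geq T'(n,k)-\sum_{v\in\pi'}\xi(v)$. The sum has mean at most
$CnM^{1-p}=o(\sigma)$. This is the lower bound.

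For the upper bound, let $v=(i,j)$, $x_1=i/n$, $x_2=j/k$ and
\[
D(v)=\tfrac16\sqrt{nk}\,(x_1-x_2)^2.
\]
Apply Proposition \ref{upper} from $(1,1)$ to $v$ with $z=1+(x_2-x_1)/4$,
and from $v$ to $(n,k)$ with $z=1$. For the first choice,
$zx_1+x_2/z\leq x_1+x_2-(x_1-x_2)^2/6$. So w.o.p., for all $v$,
\begin{equation}\label{through}
\text{every path through $v$ has $\om'$-weight at most }
2\sqrt{nk}-D(v)+5\Delta.
\end{equation}
For $A\geq\sigma$, at most $Ck\sigma^2(A/\sigma)^{1/2}$ sites have $D(v)\leq
A$. By (\ref{xi}) and (\ref{small}), the probability that some $v\in\cL$ has
$D(v)\leq20\Delta$ is at most $Cn^{-\eta+4\delta}$. By Markov's inequality,
the probability that
\begin{equation}\label{shell}
\sum_{v:\,D(v)\leq A}\xi(v)\leq A/8\qquad\text{for all }A=2^l\cdot20\Delta,\
l\geq1,
\end{equation}
fails is at most $C\sum_A(\sigma/A)^{1/2}k\sigma M^{1-p}\leq
Cn^{-\eta+2\delta}$. Both bounds tend to $0$.

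Outside these exceptional events, consider a path which meets $\cL$. The
largest value of $D$ among its sites in $\cL$ lies in $(A/2,A]$ for some $A$
as in (\ref{shell}). By (\ref{through}), its $\om$-weight is at most
\[
2\sqrt{nk}-A/2+5\Delta+A/8\leq2\sqrt{nk}-10\Delta.
\]
This is less than $T'(n,k)$ with probability tending to $1$. A path which
avoids $\cL$ has weight at most $T'(n,k)$. Hence $\PP(T(n,k)\leq
T'(n,k))\to1$.\enpf

\section{Comparison for bounded weights}\label{comp}
In this section we assume (B) and prove Propositions \ref{upper} and
\ref{compare}. Put $K=(\log n)^{3/4}$. We write $\Gamma$ for any quantity of
the form $e^{CK}$, so that $\Gamma=n^{o(1)}$.

For a logistic function $\psi$ let $\chi=\psi(1-\psi)$. Then
$|\psi'|=\chi/\tau$ and $\chi\leq\psi$. Shifting the argument by $t$ changes
each of $\psi$ and $\chi$ by a factor of at most $e^{|t|/\tau}$.

\subsection{Raising the Brownian profile}
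\begin{lemma}\label{bump}
Let $m\geq1$, $0<\ell\leq\frac12sm^{-1/3}$ and $0\leq h\leq3\sqrt\ell$. Put
$\varphi(t)=h(1-|t-s|/\ell)_+$. For every measurable functional $F$ with
values in $[0,1]$,
\[
\EE F(G_m+\varphi)\leq\Gamma\,\EE F(G_m)+\ngl.
\]
\end{lemma}

\noindent\textit{Proof:}
Write $G=G_m$, $L=\frac12sm^{-1/3}$ and $J(t)=2G(s)-G(s-t)-G(s+t)$. We have
\[
2\sqrt m\big(2\sqrt s-\sqrt{s-L}-\sqrt{s+L}\big)\leq C\sqrt m\,L^2s^{-3/2}
\leq C\sqrt L,
\]
so (G2) gives $J(L)\leq CK\sqrt L$ w.o.p. The domination in (G3), on
$[s-L,s]$ and on $[s,s+L]$, shows that w.o.p.
\[
G(s\pm\ell)\geq G(s)+\frac\ell L\big(G(s\pm L)-G(s)\big)-K\sqrt\ell.
\]
Adding these, $J(\ell)\leq C_1K\sqrt\ell$ w.o.p., for some constant $C_1$.

Let $\tilde F=F\cdot I(J(\ell)\leq C_1K\sqrt\ell+2h)$. Adding $\varphi$ to
$G$ increases $J(\ell)$ by $2h$, so $\EE F(G+\varphi)\leq\EE\tilde
F(G+\varphi)+\ngl$. Now use (G3) on $[s-\ell,s+\ell]$. Since $\varphi\geq0$,
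a bridge which lies above the second path still does so after $\varphi$ is
added. The Cameron--Martin formula for the bridge therefore gives
\[
\EE\tilde F(G+\varphi)\leq
\EE\big[\tilde F(G)\exp\big(hJ(\ell)/\ell-h^2/\ell\big)\big]
\leq\Gamma\,\EE F(G).
\]
\enpf

\subsection{Counting near-optimal intervals}
We now study a single row. The rows below it are represented by a function
$g$ on $\{1,\dots,n\}$, and those above it by a function $f$. We assume that
one of the following holds:
\begin{itemize}
\item $g(i)=G_m(n_0+i)$ for some integers $m\geq1$ and $n_0\geq0$;
\item $g$ is \textit{pinned}, meaning that $g(1)=0$ and $g(i)=-\infty$ for
$i>1$.
\end{itemize}
The function $f$ is random, with values in $[-\infty,\infty)$, and is not
identically $-\infty$. Given a row $X=(X_1,\dots,X_n)$, the \textit{weight}
of an interval $[i,i']$, $1\leq i\leq i'\leq n$, is
\[
g(i)+\sum_{l=i}^{i'}X_l+f(i').
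\]
Let $\Phi(X)$ be the largest weight of an interval. We always take $g$, $f$
and $X$ to be independent.

Let $\gamma$ be the standard normal law, and let $\gamma_0$ be the normal
law with the mean and variance of $\mu_0$. Put
\[
\mu^*=\tfrac12\gamma_0+\tfrac12\mu_1,\qquad
\mu^\theta=\theta\mu^*+(1-\theta)\gamma\quad(0\leq\theta\leq1).
\]
These laws all have mean $0$ and variance $1$. Let $X$ have i.i.d.\ entries
of law $\mu^\theta$, and write $\Phi=\Phi(X)$. The \textit{type} of a site
records which of $\gamma,\gamma_0,\mu_1$ it was drawn from. In the first two
cases we call the site \textit{Gaussian}. This has probability at least
$\frac12$, and the variance of a Gaussian site lies in $[c,C]$.

Let $\log n\leq y\leq3\tau$. An interval is \textit{$y$-good} if its weight
is at least $\Phi-y$. Let $\cE_y$ be the set of endpoints of $y$-good
intervals. Divide $\{1,\dots,n\}$ into consecutive \textit{blocks} of length
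$r=\lceil y^2\rceil$, the last possibly shorter. Let $\cN_y$ be the number
of blocks which meet $\cE_y$.

A block $Q$ is \textit{regular} if $g$ is not pinned and $n_0+\min Q\geq
4rm^{1/3}$. Let $I_y$ be the number of irregular blocks which contain the
left endpoint of a $y$-good interval. Then $I_y\leq5m^{1/3}$, and $I_y=1$ if
$g$ is pinned.

\begin{lemma}\label{count}
For every logistic $\psi$, every $\theta\in[0,1]$ and every $y\in[\log
n,3\tau]$,
\[
\EE[\chi(\Phi)\cN_y]\leq\Gamma\,\EE\psi(\Phi)+2\,\EE[\chi(\Phi)I_y]+\ngl.
\]
\end{lemma}

\noindent\textit{Proof:}
Let $L_Q$ be the event that some $y$-good interval starts in the block $Q$.
Let $R_Q$ be the event that some $y$-good interval ends in $Q$ and starts to
the left of the preceding block. Then
\[
\cN_y\leq2\sum_QI(L_Q)+\sum_QI(R_Q).
\]
The irregular blocks contribute $2I_y$ to the first term.

Let $Q$ be regular. Add to $G_m$ the function $\varphi$ of Lemma \ref{bump}
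with $s=n_0+\min Q$, $\ell=2r$ and $h=4y$. An interval starting in $Q$ gains
more than $2y$. An interval starting at distance at least $2r$ from $\min Q$
gains nothing. So if $L_Q$ holds for $G_m$, then for $G_m+\varphi$ the
following event $L'_Q$ holds: every optimal interval starts within distance
$2r$ of $\min Q$. Also $\Phi$ changes by at most $12\tau$. Lemma \ref{bump}
gives
\[
\EE[\psi(\Phi);L_Q]\leq\Gamma\,\EE[\psi(\Phi);L'_Q]+\ngl.
\]
At most five of the events $L'_Q$ can hold at once.

Now let $Q$ be a block other than the last two, with neighbours $Q^-$ and
$Q^+$. (For the first block $R_Q$ is empty.) Condition on the types. Since
$r\geq\log^2n$, w.o.p.\ each of $Q^\pm$ contains at least $r/10$ Gaussian
sites. Let $h^\pm$ be the uniform probability vector on the Gaussian sites of
$Q^\pm$, and add $w=2y(h^--h^+)$ to $X$. An interval of the kind in $R_Q$
gains $2y$. An interval with no endpoint in $Q^-\cup Q\cup Q^+$ gains
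nothing. So if $R_Q$ holds for $X$, then for $X+w$ the following event
$R'_Q$ holds: every optimal interval has an endpoint in $Q^-\cup Q\cup Q^+$.

Since $\|w\|_2\leq C$, the logarithm of the density of $X+w$ with respect to
$X$ is normal with bounded mean and variance. Splitting according to whether
it exceeds $K$, we obtain
\[
\EE[\psi(\Phi);R_Q]\leq\Gamma\,\EE[\psi(\Phi);R'_Q]+\ngl.
\]
At most six of the events $R'_Q$ can hold at once. Sum over $Q$, bound the
indicators for the last two blocks by $1$, and use $\chi\leq\psi$.\enpf

\subsection{Replacing one row}
Let $W$ be a row with i.i.d.\ entries of law $\mu$, and $Z$ a row with
i.i.d.\ entries of law $\gamma$. Write $\mu_3=\int|x|^3\mu(dx)$, so that
$\mu_3\geq1$.

\begin{lemma}\label{row}
Let $\psi$ be logistic and $\Lambda\geq1$. Suppose that for all
$\theta\in[0,1]$ and $y\in[\log n,3\tau]$,
\begin{equation}\label{hyp}
\EE[\chi(\Phi)\cN_y]\leq\Lambda\,\EE\psi(\Phi)+\ngl.
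\end{equation}
If $\epsilon:=\Lambda\mu_3(\log n)^7/\tau\leq1$, then
\[
\big|\EE\psi(\Phi(W))-\EE\psi(\Phi(Z))\big|\leq\epsilon\,\EE\psi(\Phi(Z))+\ngl.
\]
\end{lemma}

\noindent\textit{Proof:}
\textit{Step 1: reduction to a Taylor estimate.}
We use the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. It couples a
random walk with step law $\nu$ to a Gaussian walk with the same mean and
variance, so that their first $n$ partial sums differ by at most $C\log n+t$
with probability at least $1-Ce^{-ct}$. Condition on which entries of $W$
are drawn from $\mu_0$, and apply the theorem to those entries. This couples
$W$ to a row $W^*$ of i.i.d.\ $\mu^*$ entries, with
$|\Phi(W)-\Phi(W^*)|\leq\log^2n$ w.o.p. The resulting factor
$\exp(\log^2n/\tau)$ is $1+o(\epsilon)$.

It remains to compare $\theta=1$ with $\theta=0$. Let $X^u$ be $X$ with its
$u$th entry set to $0$, let $e_u$ be the $u$th unit vector, and put
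$\Psi_u(x)=\EE\psi(\Phi(X^u+xe_u))$. Then
\begin{equation}\label{deriv}
\frac{d}{d\theta}\EE\psi(\Phi)=\sum_{u=1}^n\int\Psi_u(x)\,(\mu^*-\gamma)(dx).
\end{equation}
Put $y(x)=2|x|+\log n$. We will find quadratic polynomials $q_u$, with
bounded coefficients, such that for $|x|\leq\tau$,
\begin{equation}\label{taylor}
\sum_{u=1}^n|\Psi_u(x)-q_u(x)|\leq
Cy(x)^3(\log n)^3\,\frac{\Lambda}{\tau}\,\EE\psi(\Phi)+\ngl.
\end{equation}
The polynomials integrate to $0$ against $\mu^*-\gamma$. Only the normal
laws charge $\{|x|>\tau\}$, and this region contributes $\ngl$. So
(\ref{taylor}) bounds the modulus of (\ref{deriv}) by $C\Lambda\mu_3(\log
n)^6\tau^{-1}\EE\psi(\Phi)+\ngl$. The lemma then follows from Gronwall's
inequality.

\smallskip
\textit{Step 2: the sites that matter.}
Define
\[
A_u(y,r)=\tau^{-1}\EE\big[\chi(\Phi);\ \mathrm{dist}(u,\cE_y)\leq r\big].
\]
At most $(\lceil y^2\rceil+2r)\cN_y$ sites lie within distance $r$ of
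$\cE_y$. So by (\ref{hyp}), for $r\leq4n$,
\begin{equation}\label{sumA}
\sum_uA_u(y,r)\leq C(y^2+r)\frac\Lambda\tau\EE\psi(\Phi)+\ngl.
\end{equation}
Let $h$ be a probability vector, which may depend on the types of the sites
other than $u$, and let $|t|\leq|x|\leq\tau$. Let $E$ be the event that some
optimal interval for $X^u+th$ has an endpoint within distance $r$ of $u$. We
claim that
\begin{equation}\label{reach}
\EE\big[|\psi'(\Phi(X^u+th))|;E\big]\leq CA_u(y(x),r).
\end{equation}
Indeed, the event $\{|X_u|\leq2\}$ has probability at least $3/4$ and is
independent of everything on the left. On this event, the weights of any
interval for $X$ and for $X^u+th$ differ by at most $|x|+2$. So an optimal
interval for $X^u+th$ is $y(x)$-good for $X$, and the two values of $\chi$
differ by a bounded factor.

\smallskip
\textit{Step 3: spreading the weight at $u$.}
In the rest of the proof $r$ and $r'$ are powers of $2$. Let $r(x)$ be the
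power of $2$ in $[y(x)^2,2y(x)^2)$, let $r_0=r(0)$, and let $r_1$ be the one
in $[n,2n)$. Fix $u$ and condition on the types of the other sites. W.o.p.,
for every $r\in[r_0,r_1]$, at least $r/10$ Gaussian sites other than $u$ lie
within distance $r$ of $u$. We assume this, at a cost of $\ngl$.

Let $h_r$ be the uniform probability vector on those sites, and put
$w_r=h_r-h_{2r}$. For an interval $P$ write $w(P)=\sum_{l\in P}w_l$. If $P$
has no endpoint within distance $r$ of $u$, then it contains either all or
none of the sites within that distance. Hence
\begin{equation}\label{cancel}
\begin{aligned}
|(e_u-h_r)(P)|&\leq I(\text{$P$ has an endpoint within distance $r$ of $u$}),\\
|w_r(P)|&\leq I(\text{$P$ has an endpoint within distance $2r$ of $u$}).
\end{aligned}
\end{equation}

Let $F(w)$ be the conditional expectation of $\psi(\Phi(X^u+w))$. It is
smooth in the coordinates at Gaussian sites, being a Gaussian convolution of
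a bounded function. The function $\psi\circ\Phi$ is Lipschitz, and its
derivative in a direction $w$ is, where it exists, $\psi'(\Phi)w(P)$ for an
optimal interval $P$. For a vector $b$ supported on Gaussian sites, let
$S(b)=\sum_lb_l(X_l-m_l)/v_l$, where $m_l$ and $v_l$ are the mean and
variance given the type. If $b,b',w$ are supported on Gaussian sites,
integration by parts gives
\begin{align*}
D^2F(w,b)&=\EE\big[S(b)\,\partial_w(\psi\circ\Phi)\big],\\
D^3F(w,b,b')&=\EE\big[\big(S(b)S(b')-\EE S(b)S(b')\big)\,
\partial_w(\psi\circ\Phi)\big].
\end{align*}
Here the expectations are conditional on the types, and
$\partial_w(\psi\circ\Phi)$ is evaluated at $X^u$ plus the point at which
$F$ is differentiated.

The variable $S(h_r)$ is centred normal with variance at most $C/r$, so
$|S(h_r)|\leq r^{-1/2}\log n$ w.o.p. For $d=1,2,3$, the difference
\[
D^dF(h_r,\dots,h_r)-D^dF(h_{2r},\dots,h_{2r})
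\]
is a sum of $d$ terms. Each has one argument $w_r$, and its other arguments
are $h_r$ or $h_{2r}$. Write $\EE_*$ for the average over the types, and omit
errors $\ngl$ from now on. By (\ref{reach}) and (\ref{cancel}), at any point
$th_{r'}$ with $|t|\leq|x|$,
\begin{equation}\label{scale}
\EE_*\big|D^dF(h_r,\dots,h_r)-D^dF(h_{2r},\dots,h_{2r})\big|\leq
C\Big(\frac{\log n}{\sqrt r}\Big)^{d-1}A_u(y(x),2r).
\end{equation}
The same bound with $d=3$ and $r=r_1$ holds for
$\EE_*|D^3F(h_{r_1},h_{r_1},h_{r_1})|$ itself, because $|h_{r_1}(P)|\leq1$
and every site is within distance $r_1$ of $u$.

\smallskip
\textit{Step 4: proof of (\ref{taylor}).}
Define, with derivatives taken at $0$,
\[
q_u(x)=\EE_*\Big[F(0)+x\,DF(h_{r_0})+\tfrac12x^2D^2F(h_{r_0},h_{r_0})\Big].
\]
Fix $|x|\leq\tau$, and write $y=y(x)$ and $r=r(x)$. We pass from $F(xe_u)$ to
this polynomial in three moves.

First replace $F(xe_u)$ by $F(xh_r)$. Differentiating along the segment
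between the two points, and using (\ref{reach}) and (\ref{cancel}), the error
is at most $C|x|A_u(y,r)$.

Next replace $F(xh_r)$ by its Taylor polynomial of degree $2$ in $x$. We
bound the third derivative by summing (\ref{scale}) over the scales from $r$
to $r_1$. The error is at most
\[
C|x|^3\sum_{r\leq r'\leq r_1}\frac{\log^2n}{r'}A_u(y,2r').
\]

Finally replace $h_r$ by $h_{r_0}$ in the two coefficients. By (\ref{scale})
at the point $0$, the error is at most
\[
C\sum_{r_0\leq r'<r}\Big(|x|+\frac{x^2\log n}{\sqrt{r'}}\Big)A_u(y(0),2r').
\]

Sum over $u$ using (\ref{sumA}). The three errors give
$\Lambda\tau^{-1}\EE\psi(\Phi)$ times at most $Cy^3$, $Cy^3\log^3n$ and
$Cy^3\log n$ respectively. This proves (\ref{taylor}).\enpf

\subsection{Replacing all the rows}
For the upper bound we start the Brownian model from an earlier point. This
makes every block regular.

\medskip
\noindent\textbf{Proof of Proposition \ref{upper}:}
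Let $n_0=\lceil n/z^2\rceil$. For $j\leq k'$ let $f_j(i)$ be the passage time
from $(i,j)$ to $(n',k')$, with $f_j(i)=-\infty$ for $i>n'$. Let
$f_{k'+1}(i)$ be $0$ for $i=n'$ and $-\infty$ otherwise. Take the Brownian
motions independent of the weights, and put
\[
H_j=\max_{1\leq i\leq n}\big[G_{k+j}(n_0+i)+f_{j+1}(i)\big],\qquad0\leq j\leq k'.
\]
Then $H_{j-1}=\Phi(W)$, where $g=G_{k+j-1}(n_0+\cdot)$, $f=f_{j+1}$, and $W$
is the $j$th row of weights. Every block is regular, since $4rm^{1/3}\leq
C\tau^2k^{1/3}=Cn^{1-2\delta}$. So (\ref{hyp}) holds with $\Lambda=\Gamma$,
by Lemma \ref{count}.

Take $Z_l=B_{k+j}(n_0+l)-B_{k+j}(n_0+l-1)$. From the definition of
$G_{k+j}$,
\[
\Phi(Z)\leq H_j+\max_l|Z_l|\leq H_j+\log n\quad\text{w.o.p.}
\]
Let $\psi$ be the increasing logistic function with centre
\[
t_0=2\sqrt{(n_0+n')(k+k')}+\Delta/3.
\]
Lemma \ref{row} gives
\[
\EE\psi(H_{j-1})\leq(1+\Gamma\mu_3/\tau)\,\EE\psi(H_j)+\ngl.
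\]
Since $k\mu_3/\tau\leq n^{-2\delta}$, we obtain
$\EE\psi(H_0)\leq2\,\EE\psi(H_{k'})+\ngl$. But $H_{k'}=G_{k+k'}(n_0+n')$, so
$\EE\psi(H_{k'})=\ngl$ by (G2). Thus $H_0\leq t_0$ w.o.p.

On the other hand $H_0\geq G_k(n_0+1)+T(n',k')$, and
$G_k(n_0+1)\geq2\sqrt{n_0k}-\Delta/3$ w.o.p. The result follows, since by
concavity
\[
2\sqrt{(n_0+n')(k+k')}-2\sqrt{n_0k}\leq
n'\sqrt{k/n_0}+k'\sqrt{n_0/k}\leq z\lambda n'+\frac{k'}{z\lambda}+1.
\]
\enpf

\noindent\textbf{Proof of Proposition \ref{compare}:}
Define $f_j$ as above, with $(n',k')=(n,k)$. Let $G_0$ denote the pinned
function, and now put
\[
H_j=\max_{1\leq i\leq n}\big[G_j(i)+f_{j+1}(i)\big],\qquad0\leq j\leq k.
\]
Then $H_0=T(n,k)$ and $H_k=G_k(n)$. Fix $j\geq1$ and write $m=j-1$. We have
$H_{j-1}=\Phi(W)$, with $g=G_m$, $f=f_{j+1}$ and $W$ the $j$th row.

Take $Z_l=B_j(l)-B_j(l-1)$. We claim that
\begin{equation}\label{disc}
|\Phi(Z)-H_j|\leq\log n\quad\text{w.o.p.}
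\end{equation}
For $j=1$ the two are equal. For $j\geq2$,
\[
G_j(i')=\sup_{0\leq s\leq i'}\big[G_m(s)+B_j(i')-B_j(s)\big].
\]
Taking $s=i$ gives $\Phi(Z)\leq H_j+\max_l|Z_l|$. Conversely, given $s$, take
$i=\max(1,\lceil s\rceil)$ and use $G_m(i)\geq G_m(s)+B_m(i)-B_m(s)$. In both
directions the error is bounded by oscillations of $B_m$ and $B_j$ over unit
intervals, which proves (\ref{disc}).

We next verify (\ref{hyp}). For $m\leq k^{3/4}$, Lemma \ref{count} gives it
with $\Lambda_j=\Gamma j^{1/3}$. For $m>k^{3/4}$ we need to locate the left
endpoints of good intervals. W.o.p., the following hold for all $1\leq i\leq
i'\leq n$:
\begin{align*}
G_m(i)&\leq2\sqrt{mi}+i^{1/2}m^{-1/6}\log n,\\
\textstyle\sum_{l=i}^{i'}X_l&\leq\lambda(i'-i+1)+\Delta,\\
f_{j+1}(i')&\leq\lambda(n-i'+1)+(k-j)/\lambda+\Delta.
\end{align*}
The first is (G2), and the third is Proposition \ref{upper}. The second
follows from Chernoff's bound, since $\EE e^{X_l/\sigma}\leq
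e^{C/\sigma^2}\leq e^{\lambda/\sigma}$. Write $i=Nm\rho^2$ with $\rho>0$.
Adding the three bounds, every interval starting at $i$ has weight at most
\[
2\sqrt{nk}-N^{1/2}m(\rho-1)^2+\sigma\rho\log n+3\Delta.
\]

If $\Phi<2\sqrt{nk}-2\Delta$ then $\chi(\Phi)\leq e^{-\Delta/\tau}=\ngl$, by
the assumption on $t_0$. So we may suppose that $\Phi\geq2\sqrt{nk}-2\Delta$.
A $y$-good interval then has weight at least $2\sqrt{nk}-3\Delta$, and so
\[
(\rho-1)^2\leq7\max(1,\rho)\,k^{1/3}n^\delta/m.
\]
Here $k^{1/3}n^\delta/m\leq k^{-5/12}n^\delta\to0$. It follows that its left
endpoint satisfies
\begin{equation}\label{window}
|i-Nm|\leq CNm^{1/2}k^{1/6}n^{\delta/2}=o(Nm).
\end{equation}
Let $r=\lceil y^2\rceil$ be the block length. If $r\leq Nm^{2/3}/16$, every
block meeting the window (\ref{window}) is regular, and $I_y=0$. Otherwise
the window meets at most $C(k/m)^{1/6}n^{\delta/2}$ blocks. In both cases
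Lemma \ref{count} gives (\ref{hyp}), with
$\Lambda_j=\Gamma(k/j)^{1/6}n^{\delta/2}$.

Altogether $\sum_j\Lambda_j\leq\Gamma kn^{\delta/2}$. By Lemma \ref{row} and
(\ref{disc}),
\[
|\EE\psi(H_{j-1})-\EE\psi(H_j)|\leq\epsilon_j\,\EE\psi(H_j)+\ngl,
\qquad\epsilon_j=\Gamma\Lambda_j\mu_3/\tau.
\]
By (B), $\sum_j\epsilon_j\leq n^{-3\delta/2+o(1)}$. Iterating over $j$ gives
the result.\enpf

\section{Above the threshold}\label{above}
We cut the rectangle into pieces which are only just above the threshold,
and collect one large weight in each piece. The assumption $\alpha<3$ lets us
truncate the other weights so that (\ref{lower}) still applies.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:}
Choose $a'\in(a_c(\alpha),a)$ and put
\[
\eta=\frac{(\alpha+4)(a'-a_c(\alpha))}6,\qquad
\kappa=\frac{3\eta}{3-\alpha},\qquad\delta=\frac\eta{10},\qquad
a_0=\frac{a_c(\alpha)}2.
\]
We take $a'$ so close to $a_c(\alpha)$ that $\eta+2\kappa<a_c(\alpha)/3$.
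Let
\[
b=\lfloor kN^{-a'/(1-a')}\rfloor,\qquad n'=n/b,\qquad k'=k/b,\qquad
\sigma'=N^{1/2}k'^{1/3}=\sigma b^{-1/3}.
\]
Then $b\to\infty$, $n'$ is at least a positive power of $n$, and
$k'=n'^{\,a'+o(1)}$. By (\ref{expo}),
$k'\sigma'^{\,2-\alpha}=n'^{\,\eta+o(1)}$.

Use the construction of Section \ref{sep} with $M=\sigma'n'^{-\kappa}$. Its
estimates hold for every $p\in(2,\alpha)$. Now
\begin{equation}\label{three}
\begin{aligned}
k'M^{3-\alpha}&=\sigma'\,n'^{\,-2\eta+o(1)},\\
\sqrt{n'k'}\,M^{2-\alpha}&=\sigma'k'^{-1/3}\,n'^{\,\eta+\kappa(\alpha-2)+o(1)},\\
n'M^{1-\alpha}&=\sigma'k'^{-2/3}\,n'^{\,\eta+\kappa(\alpha-1)+o(1)}.
\end{aligned}
\end{equation}
Fix $p$ sufficiently close to $\alpha$. Consider any rectangle whose numbers
of columns and rows, $n_*$ and $k_*$, are within a factor $3$ of $n'$ and
$k'$. By (\ref{three}), condition (\ref{okB}) holds for this rectangle, and
the error (\ref{stand}) is $o(\sigma')$. So (\ref{lower}) gives
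\begin{equation}\label{piece}
T'(n_*,k_*)\geq2\sqrt{n_*k_*}-C\sigma'n'^{\,\delta}\quad\text{w.o.p.}
\end{equation}

Let $Y=\sigma'n'^{\,\eta/6}$ and $\cV=\{v:\om(v)>Y\}$. Then $\cV\subset\cL$,
and $\cV$ is independent of $\om'$. For $1\leq l<b$ let
\[
U_l=\big\{(i,j):|j-lk'|\leq k'/4,\ |i-Nj|\leq\sigma'^2\big\}.
\]
This set has at least $ck'\sigma'^2$ sites. The expected size of
$\cV\cap U_l$ is therefore at least $n'^{\,\eta(1-\alpha/6)+o(1)}\geq
n'^{\,\eta/2}$. So w.o.p.\ every $U_l$ contains a site $v_l\in\cV$, which we
choose as a function of $\cV$. Put $v_0=(1,1)$ and $v_b=(n,k)$.

The rectangle from $v_{l-1}$ to $v_l$ has $n_l$ columns and $k_l$ rows, where
$k'/3\leq k_l\leq2k'$ and $|n_l-Nk_l|\leq C\sigma'^2$. Hence
\[
2\sqrt{n_lk_l}=\lambda n_l+k_l/\lambda-
\big(\sqrt{\lambda n_l}-\sqrt{k_l/\lambda}\big)^2
\geq\lambda n_l+k_l/\lambda-C\sigma'.
\]
Let $\pi$ be the path obtained by joining $\om'$-optimal paths in these
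rectangles. Apply (\ref{piece}) conditionally on $\cV$, and note that
$\sum_ln_l\geq n$ and $\sum_lk_l\geq k$. We find that w.o.p.
\[
\sum_{v\in\pi}\om'(v)\geq2\sqrt{nk}-Cb\sigma'n'^{\,\delta}.
\]

Now return from $\om'$ to $\om$. Each site of $\pi\cap\cV$ gains at least
$Y-M$, and there are at least $b-1$ of them. Each other site $v$ of $\pi$
loses at most $\xi(v)$. The path is a function of $\om'$ and $\cV$, and
$\EE(\xi(v)\mid v\notin\cV)\leq CM^{1-p}$. So by (\ref{three}) the total loss
has mean at most $Cbn'M^{1-p}=o(b\sigma')$. Since $\delta<\eta/6$, with
probability tending to $1$ we have
\[
T(n,k)\geq2\sqrt{nk}+bY/2.
\]
Finally, $bY/\sigma=b^{2/3}n'^{\,\eta/6}\to\infty$.\enpf

\section{The remaining range}\label{rest}
Our estimates lose factors $n^{o(1)}$, so they do not decide the case
$a=a_c(\alpha)$. Above the threshold, Theorem \ref{thm2} concerns the
centring $2\sqrt{nk}$, and we have not determined the fluctuations about the
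true median.

When $\EE|\om|^3<\infty$, the error in Lemma \ref{row} corresponds to a shift
of $n^{o(1)}$ in each row. The total is small compared with $\sigma$ exactly
when $a<3/7$. To go further one would have to identify this shift and include
it in the centring. The heuristic (\ref{expo}) suggests that, after such a
correction, $a_c(\alpha)$ is still the threshold for $3\leq\alpha<5$. We do
not prove this.

\end{document}
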